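\documentclass[a4paper,notitlepage]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lmag}{\Lambda^{\mathrm{mag}}}

\title{Schr\"odinger Operators in the Plane:\\
Magnetic Fields Increase a Sharp Lieb--Thirring Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{1ex plus 0.5ex minus 0.2ex}
\maketitle

\begin{abstract}
Let $\Lambda_\gamma$ be the smallest constant such that, for all $V\geq0$ and $\tau>0$, the operator $-\Delta-V$ in $L^2(\R^2)$ has at most $\Lambda_\gamma\tau^{-\gamma}\int V^{\gamma+1}$ eigenvalues below $-\tau$. We prove that, for every sufficiently large $\gamma$, this bound fails in the presence of a homogeneous magnetic field. We also find the optimal constant for arbitrary magnetic fields up to a factor $1+O(\gamma^{-2})$. It follows that domination of semigroups does not preserve the constants in inequalities of Cwikel--Lieb--Rozenblum and Lieb--Thirring type. This answers a question of Frank.
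\end{abstract}

\section{Introduction}

By the diamagnetic inequality, a magnetic field cannot lower the bottom of the spectrum of a Schr\"odinger operator \cite{ahs}. It can, however, increase the number of negative eigenvalues. Nevertheless, the standard proofs of the Lieb--Thirring inequalities \cite{lt} that allow for a magnetic field give the same constants with and without it. For moments of order at least $3/2$, Laptev and Weidl \cite{lw} showed that even the optimal constants agree.

It is natural to ask whether this is a general consequence of diamagnetism. Let $H$ and $\widetilde H$ be non-negative operators in a space $L^2(X,\mu)$ such that
\begin{equation}\label{eq:dom}
 |e^{-t\widetilde H}u|\leq e^{-tH}|u|,\qquad u\in L^2(X,\mu),\quad t>0 .
\end{equation}
Suppose that for some $\sigma\geq0$, $p>0$ and some weight $w\geq0$,
\begin{equation}\label{eq:abstract}
 \tr(H-V)_-^\sigma\leq L\int_X V^p w\,d\mu\qquad\text{for all }V\geq0 ,
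\end{equation}
where for $\sigma=0$ the left side is the number of negative eigenvalues. Then \eqref{eq:abstract} also holds for $\widetilde H$, with $L$ replaced by
\begin{equation}\label{eq:factor}
 (e/p)^p\,\Gamma(p+1)\,L .
\end{equation}
This is due to Rozenblum \cite{roz} for $\sigma=0$ and to Frank \cite{frank1,frank2} in general. Frank asked, after Theorem 4.2 of \cite{frank1}, whether the factor in front of $L$ in \eqref{eq:factor} can be omitted.

The closest earlier result concerns operators without a potential. Frank, Loss and Weidl \cite{flw} proved that P\'olya's inequality for the Dirichlet Laplacian fails in a homogeneous field, even on tiling domains; see also \cite{frank2}. This does not decide the question, since one needs an upper bound for the non-magnetic constant in \eqref{eq:abstract} that holds for \emph{all} potentials. Methods that are insensitive to magnetic fields cannot produce a good enough bound. For the Lieb--Thirring inequality itself, the optimal constants have recently been determined on the line \cite{rs,openai1,openai2}, and in the plane for small exponents \cite{fi}. In these cases they equal the one-particle constant, which a magnetic field does not increase.

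In this paper we show that the factor cannot be omitted, already for $H=-\Delta+1$ in $L^2(\R^2)$, $w=1$ and a homogeneous field. For $\sigma=0$ and $p=\gamma+1$, inequality \eqref{eq:abstract} is then equivalent to the counting form of the Lieb--Thirring inequality,
\begin{equation}\label{eq:weak}
 \#\{\text{eigenvalues of }-\Delta-V\text{ below }-\tau\}
 \leq \Lambda\,\tau^{-\gamma}\int_{\R^2}V^{\gamma+1}\,dx ,
\end{equation}
which is the form studied in \cite{fls}. We prove that for large $\gamma$ its optimal constant is strictly larger with a magnetic field than without; see Theorem \ref{thm:main}. We do not decide the analogous question for the eigenvalue moments of $-\Delta-V$; see Remark \ref{rem:open}.

The proof has two parts. In Section \ref{sec:reduction} we derive an upper bound that is valid for every magnetic field and is asymptotically attained by the lowest Landau level. In Section \ref{sec:nofield} we show that without a field this bound is never close to being attained. The reason is that near equality forces the potential to vary slowly in every direction. For such a potential the number of eigenvalues is bounded by nearly its phase space value, which is only about half of the bound; see Theorem \ref{thm:gap}.

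We use the lifting argument of Laptev and Weidl \cite{lw}, together with a counting bound for matrix potentials on the line and a Golden--Thompson inequality with a remainder. The last two are proved in the Appendices.

\section{Main Result}

For a vector potential $A\in L^2_{\mathrm{loc}}(\R^2,\R^2)$ let $H_A=(-i\nabla-A)^2$. The homogeneous field of strength $B>0$ is given by
\[
 A_B(x)=\tfrac B2(-x_2,x_1).
\]
We write $N(T)$ for the number of negative eigenvalues of $T$, counted with multiplicity. For $\gamma>0$ let $\Lambda_\gamma(A)$ be the smallest constant $\Lambda$ such that
\[
 N(H_A+1-V)\leq\Lambda\int_{\R^2}V^{\gamma+1}\,dx,
 \qquad 0\leq V\in L^{\gamma+1}(\R^2),
\]
and put
\[
 \Lambda_\gamma=\Lambda_\gamma(0),\qquad \Lmag_\gamma=\sup_A\Lambda_\gamma(A).
\]
By scaling, $\Lambda_\gamma$ is the optimal constant in \eqref{eq:weak}, and $\Lmag_\gamma$ is the optimal constant when arbitrary magnetic fields are allowed. Finally, let
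\[
 k(\gamma)=\frac1{2\pi}\left(\frac{\gamma}{\gamma+1}\right)^{\gamma},
 \qquad \kappa=\frac1{2\pi e}.
\]
Note that $k(\gamma)$ decreases to $\kappa$ as $\gamma\to\infty$.

\begin{thm}\label{thm:main}
 The constants defined above have the following properties.
 \begin{enumerate}[{\normalfont (i)}]
 \item If $\gamma\geq1$, then
 \[
  \frac{k(\gamma)}{\gamma+1}\leq\Lambda_\gamma(A_{1/\gamma})
  \leq\Lmag_\gamma\leq\frac{k(\gamma-\frac12)}{\gamma+1}.
 \]
 In particular, $(\gamma+1)\Lmag_\gamma\to\kappa$ as $\gamma\to\infty$.
 \item There are $\eta>0$ and $\gamma_0\geq1$ such that
 \[
  \Lambda_\gamma\leq(1-\eta)\frac{\kappa}{\gamma+1}
  <(1-\eta)\Lambda_\gamma(A_{1/\gamma}),\qquad\gamma\geq\gamma_0 .
 \]
 \end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
 Let $\gamma\geq\gamma_0$, $p=\gamma+1$, $w=1$, and
 \[
  H=-\Delta+1,\qquad \widetilde H=H_{A_{1/\gamma}}+1 .
 \]
 Then \eqref{eq:dom} holds. For $\sigma=0$ and for all sufficiently small $\sigma>0$, the optimal constant in \eqref{eq:abstract} is finite for $H$ and strictly larger for $\widetilde H$. Hence the factor in \eqref{eq:factor} cannot be omitted.
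\end{cor}

\begin{rem}
 The two bounds in (i) differ by a factor $1+O(\gamma^{-2})$. For $1\leq\gamma\leq3/2$ the upper bound also follows by lifting the matrix inequalities of \cite{lw,rs,openai2}. By scaling, (ii) shows that \eqref{eq:weak} with $\Lambda=\Lambda_\gamma$ fails for every non-zero homogeneous field, namely at $\tau=\gamma B$. The value of $\eta$ given by our proof is very small, and we have not tried to optimize it.
\end{rem}

\begin{rem}\label{rem:open}
 It remains open whether magnetic fields increase the optimal constants for the moments $\tr(-\Delta-V)_-^\gamma$, $0\leq\gamma<3/2$, in $\R^d$. For $\gamma=0$ and $d=6$ they must do so if the conjecture of Glaser, Grosse and Martin \cite{ggm} is true. Indeed, products of the functions in Lemma \ref{lem:landau} show that the magnetic constant is at least $(B/2\pi)^3(3B)^{-3}$. This is $16/9$ times the semiclassical constant $1/(384\pi^3)$, whereas the conjectured non-magnetic ratio is $5/3$.
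\end{rem}

Part (i) of the theorem is proved in Section \ref{sec:reduction}. Part (ii) and the corollary are deduced from Theorem \ref{thm:gap} at the end of Section \ref{sec:nofield}. We begin by collecting the facts about magnetic operators that we need.

\section{Magnetic Schr\"odinger Operators in the Plane}

\subsection{Counting Negative Eigenvalues}

The space $C_c^\infty(\R^2)$ is a form core for $H_A$ \cite{simon-forms}. Hence $N(H_A-U)$ is the maximal dimension of a subspace of $C_c^\infty(\R^2)$ on which the form
\[
 \int_{\R^2}\left(|(-i\nabla-A)u|^2-U|u|^2\right)dx
\]
is negative definite. A form stays negative definite on a finite-dimensional space when its matrix is slightly perturbed. In proving upper bounds for $\Lambda_\gamma(A)$ that do not depend on $A$, we may therefore assume that $A$ is smooth, and that $V$ is bounded and compactly supported. The same characterization shows that
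\begin{equation}\label{eq:subadd}
 N(T)\leq N(T_1)+N(T_2)\qquad\text{if } T\geq T_1+T_2 .
\end{equation}

We will use two classical bounds. The first is
\begin{equation}\label{eq:bs}
 N(-\Delta+1-W)\leq\frac1{4\pi}\int_{\R^2}W^2\,dx,\qquad W\geq0 .
\end{equation}
By the Birman--Schwinger principle the left side is at most $\iint W(x)G(x-y)^2W(y)\,dx\,dy$, where $G$ is the kernel of $(-\Delta+1)^{-1}$. Since $\int G^2=1/(4\pi)$, Young's inequality gives \eqref{eq:bs}.

The second is the sharp Lieb--Thirring inequality on the line \cite{lt,al}. For $q\geq3/2$ and $W\geq0$,
\begin{equation}\label{eq:lt}
 \tr\left(-\frac{d^2}{dy^2}-W\right)_-^q
 \leq\frac{\Gamma(q+1)}{2\sqrt\pi\,\Gamma(q+\frac32)}\int_\R W^{q+\frac12}\,dy .
\end{equation}

\subsection{The Homogeneous Field}

Let $D_R$ be the disc of radius $R$ centred at the origin. The next lemma expresses the familiar fact that the lowest Landau level has density $B/2\pi$; it is also the source of the lower bounds in \cite{flw}.

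\begin{lem}\label{lem:landau}
 Let $0<B<\lambda$ and $0<\epsilon<1$. For all large $R$ there is a subspace of $C_c^\infty(D_R)$ of dimension $\lfloor(1-\epsilon)BR^2/2\rfloor$ on which the form of $H_{A_B}-\lambda$ is negative definite.
\end{lem}

\begin{proof}
 For $m=0,1,\dots$ let $u_m$ be the normalized multiple of $(x_1+ix_2)^me^{-B|x|^2/4}$. Then $H_{A_B}u_m=Bu_m$. With respect to $|u_m|^2dx$, the variable $B|x|^2/2$ has mean and variance $m+1$. By Chebyshev's inequality, the integral of $|u_m|^2$ over $\R^2\setminus D_{R-2}$ is $O(R^{-2})$, uniformly for $m+1\leq(1-\epsilon)BR^2/2$.

 Choose a real radial $\chi\in C_c^\infty(D_R)$ with $\chi=1$ on $D_{R-2}$ and $|\nabla\chi|\leq1$. Then
 \[
  \|(-i\nabla-A_B)\chi u_m\|^2=B\|\chi u_m\|^2+\int|\nabla\chi|^2|u_m|^2\,dx
  <\lambda\|\chi u_m\|^2
 \]
 for all these $m$, provided that $R$ is large. The functions $\chi u_m$ have distinct angular momenta, so they are orthogonal both in $L^2$ and with respect to the form.
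\end{proof}

Taking $V=(\tau+\lambda)\mathbf 1_{D_R}$ and letting $R\to\infty$, $\epsilon\to0$ and $\lambda\to B$, we obtain for every $\tau>0$
\begin{equation}\label{eq:lower}
 \sup_{V}\frac{N(H_{A_B}+\tau-V)}{\int V^{\gamma+1}\,dx}
 \geq\frac{B}{2\pi(\tau+B)^{\gamma+1}} .
\end{equation}

\section{Reduction to Operators on the Line}\label{sec:reduction}

\begin{defn}
 A convex, non-decreasing function $f:\R\to[0,\infty)$ is called \emph{admissible} if there is a continuous function $\varphi\geq0$ on $\R$ with $\int\varphi=1$ such that
 \begin{equation}\label{eq:adm}
  \varphi(\xi)(\xi^2+u)\leq f(u),\qquad \xi,u\in\R .
 \end{equation}
\end{defn}

The following lemma is proved in Appendix \ref{app:riccati}.

\begin{lem}\label{lem:matrix}
 Let $f$ be admissible, and let $Q$ be a locally bounded, measurable function on $\R$ whose values are Hermitian $n\times n$ matrices. Suppose that the form
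 \[
  \int_\R\left(|u'|^2-\langle u,Qu\rangle\right)dx
 \]
 is negative definite on a subspace of $C_c^\infty(\R,\mathbb C^n)$ of dimension $\nu$. Then
 \[
  \nu\leq\int_\R\tr f(Q(x))\,dx .
 \]
\end{lem}

For $M>0$ let $\U_M(\R^d)$ be the set of bounded measurable functions $U\geq-M$ on $\R^d$ such that $U+M$ has compact support. If $v\in\U_M(\R)$, then the essential spectrum of $-d^2/dy^2-v$ is $[M,\infty)$. We denote the eigenvalues below $M$ by $E_1(v)\leq E_2(v)\leq\cdots$.

\begin{lem}\label{lem:lift}
 Let $f$ be admissible and equal to zero on $(-\infty,-M]$. Then, for every $U\in\U_M(\R^2)$ and every $A$,
 \[
  N(H_A-U)\leq\int_\R\sum_j f\bigl(-E_j(U(x_1,\cdot))\bigr)\,dx_1 .
 \]
\end{lem}

\begin{proof}
 We follow the lifting argument of \cite{lw}. We may assume that $A$ is smooth and, after a gauge transformation, that $A=(0,a)$. Suppose that the form of $H_A-U$ is negative definite on a subspace of $C_c^\infty(\R^2)$ of dimension $\nu$. Every function in $C_c^\infty(\R^2)$ is a limit in $C^1$ of finite sums of tensor products, with supports in a fixed compact set. We may thus assume that the subspace lies in $C_c^\infty(\R)\otimes F$, where $F\subset C_c^\infty(\R)$ has finite dimension $n$.

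 For fixed $x_1$ consider the operator
 \[
  h(x_1)=(-i\partial_2-a(x_1,\cdot))^2-U(x_1,\cdot)
 \]
 in $L^2(\R)$. Let $Q(x_1)$ be the matrix of the form of $-h(x_1)$ in an orthonormal basis of $F$. On $C_c^\infty(\R)\otimes F$ the form of $H_A-U$ is the one in Lemma \ref{lem:matrix}, so
 \[
  \nu\leq\int_\R\tr f(Q(x_1))\,dx_1 .
 \]
 A gauge transformation in the variable $x_2$ shows that $h(x_1)$ is unitarily equivalent to $-\partial_2^2-U(x_1,\cdot)$. By the min-max principle, the $j$-th largest eigenvalue of $Q(x_1)$ is at most $-E_j(U(x_1,\cdot))$ if this eigenvalue exists, and at most $-M$ otherwise. The claim follows because $f$ is non-decreasing and vanishes on $(-\infty,-M]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\normalfont(i)}]
 The lower bound is \eqref{eq:lower} with $\tau=1$ and $B=1/\gamma$.

 For the upper bound put $q=\gamma+\frac12\geq\frac32$ and
 \[
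  \varphi(\xi)=b\,(1-\xi^2)_+^{q-1},\qquad b=\frac{\Gamma(q+\frac12)}{\sqrt\pi\,\Gamma(q)} ,
 \]
 so that $\int\varphi=1$. If $r=1-\xi^2>0$, then
 \[
  \varphi(\xi)(\xi^2+u)=b\,r^{q-1}(u+1-r)
  \leq b\,\frac{(q-1)^{q-1}}{q^q}(u+1)_+^q ,
 \]
 as one sees by maximizing over $r>0$. The right side is therefore an admissible function of $u$. We apply Lemma \ref{lem:lift} with $M=1$ and $U=V-1$, and then \eqref{eq:lt} for each $x_1$. This gives
 \[
  \Lmag_\gamma\leq b\,\frac{(q-1)^{q-1}}{q^q}\cdot
  \frac{\Gamma(q+1)}{2\sqrt\pi\,\Gamma(q+\frac32)}
  =\frac1{2\pi(q+\frac12)}\left(\frac{q-1}{q}\right)^{q-1}
  =\frac{k(\gamma-\frac12)}{\gamma+1}. \qedhere
 \]
\end{proof}

\section{Estimates in the Absence of a Field}\label{sec:nofield}

For large exponents the weight $V^{\gamma+1}$ behaves, after a rescaling, like an exponential. We therefore introduce, for $U\in\U_M(\R^2)$ and $g=e^{U/2}$, the quantities
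\begin{align*}
 Z(U)&=\int_{\R^2}\left(e^U-e^{-M}\right)dx,\\
 D(U)&=\frac1{2\pi^{3/2}}\iint_{\R^2\times\R^2}|g(x)-g(x')|^2\,
 \frac{e^{-|x-x'|^2}}{|x-x'|}\,dx\,dx' .
\end{align*}
Both are finite and non-negative. The second measures the oscillation of $U$ on the unit scale.

\begin{thm}\label{thm:gap}
 There are $M\geq4$ and $0<\delta<1$ such that
 \[
  N(-\Delta-U)\leq(1-\delta)\,\kappa\,Z(U),\qquad U\in\U_M(\R^2).
 \]
\end{thm}

We obtain this by combining two bounds, in which $D(U)$ appears with opposite signs. The proof of the first is postponed to Appendix \ref{app:heat}.

\begin{lem}\label{lem:rough}
 There are constants $\kappa_M\geq\kappa$, with $\kappa_M\to\kappa$ as $M\to\infty$, such that
 \[
  N(-\Delta-U)\leq\kappa_M\bigl(Z(U)-D(U)\bigr),\qquad U\in\U_M(\R^2).
 \]
\end{lem}

\begin{lem}\label{lem:smooth}
 There is a constant $C_0>0$ such that, for all $M\geq4$,
 \[
  N(-\Delta-U)\leq\tfrac34\,\kappa\,Z(U)+C_0D(U),\qquad U\in\U_M(\R^2).
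 \]
\end{lem}

\begin{proof}
 Put $\epsilon=1/10$ and $\ell=100$. Divide the plane into squares $S$ of side $\ell$, and let $g_S$ be the mean of $g$ over $S$. Define
 \[
  u_S=2\log\max\{g_S,e^{-1/2}\}\geq-1 .
 \]
 Let $u$ be the function that equals $u_S$ on $S$, and let $W=(U-u)_+$. Since $U\leq u+W$, it follows from \eqref{eq:subadd} that
 \begin{equation}\label{eq:split}
  N(-\Delta-U)\leq N\bigl(-(1-\epsilon)\Delta-u-\epsilon\bigr)
  +N(-\epsilon\Delta+\epsilon-W).
 \end{equation}

 We start with the last term. At a point of $S$ where $U>u_S$ we have
 \[
  W=2\log\left(ge^{-u_S/2}\right)\leq2e^{-u_S/2}\left(g-e^{u_S/2}\right)
  \leq2e^{1/2}(g-g_S).
 \]
 Therefore
 \[
  \int_{\R^2}W^2\,dx\leq4e\sum_S\int_S|g-g_S|^2\,dx
  =\frac{2e}{\ell^2}\sum_S\iint_{S\times S}|g(x)-g(x')|^2\,dx\,dx' .
 \]
 On $S\times S$ we have $e^{-|x-x'|^2}/|x-x'|\geq e^{-2\ell^2}/(\sqrt2\,\ell)$. The right side is thus at most an absolute constant times $D(U)$. Applying \eqref{eq:bs} to $W/\epsilon$, we get
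 \begin{equation}\label{eq:second}
  N(-\epsilon\Delta+\epsilon-W)\leq C_0D(U)
 \end{equation}
 with $C_0$ independent of $M$ and $U$.

 By Neumann bracketing, the first term on the right of \eqref{eq:split} is at most $\sum_SN_S$, where
 \[
  N_S=\#\left\{m\in\{0,1,2,\dots\}^2:\ (1-\epsilon)\pi^2\ell^{-2}|m|^2<u_S+\epsilon\right\}.
 \]
 If $u_S+\epsilon\leq0$, then $N_S=0$. Suppose that $u_S+\epsilon>0$, and define $R>0$ by
 \[
  R^2=\frac{\ell^2(u_S+\epsilon)}{\pi^2(1-\epsilon)} .
 \]
 The unit squares $m+[0,1)^2$ with $|m|<R$ lie in a quarter disc of radius $R+\sqrt2$. Hence
 \[
  N_S\leq\frac\pi4(R+\sqrt2)^2
  \leq\frac\pi4\left((1+\epsilon)R^2+2+\frac2\epsilon\right)
  =\frac{11\,\ell^2}{36\pi}(u_S+\epsilon)+\frac{11\pi}2 .
 \]
 Since $u_S+\epsilon\leq e^{u_S+\epsilon-1}$ and $1\leq e^{u_S+\epsilon}$, this implies
 \[
  N_S\leq\kappa\,e^{\epsilon}\left(\frac{11}{18}+\frac{11\pi^2e}{\ell^2}\right)\ell^2e^{u_S}
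  \leq0.71\,\kappa\,\ell^2e^{u_S}.
 \]
 In the present case $u_S>-1$. Thus $e^{u_S}=g_S^2$, and $\ell^2e^{u_S}\leq\int_Se^U\,dx$ by the Cauchy--Schwarz inequality. Moreover, $e^{-M}\leq e^{-3.9}e^{u_S}\leq0.03\,e^{u_S}$. It follows that
 \[
  0.97\,\ell^2e^{u_S}\leq\int_S\left(e^U-e^{-M}\right)dx .
 \]
 As $0.71/0.97<3/4$ and $U\geq-M$ everywhere, we conclude that $\sum_SN_S\leq\frac34\kappa Z(U)$. Together with \eqref{eq:split} and \eqref{eq:second} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
 Let $\theta=\kappa/(\kappa+C_0)$, so that $\theta C_0=(1-\theta)\kappa\leq(1-\theta)\kappa_M$. Multiply the inequality of Lemma \ref{lem:rough} by $1-\theta$ and that of Lemma \ref{lem:smooth} by $\theta$. In the sum, the coefficient of $D(U)$ is non-positive, and so
 \[
  N(-\Delta-U)\leq\left((1-\theta)\kappa_M+\tfrac34\theta\kappa\right)Z(U).
 \]
 The number $\theta$ does not depend on $M$, so the coefficient tends to $(1-\theta/4)\kappa$ as $M\to\infty$. The theorem follows with $\delta=\theta/5$ and $M$ large.
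\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\normalfont(ii)}]
 Fix $M$ and $\delta$ as in Theorem \ref{thm:gap}, and assume that $p=\gamma+1\geq M+2$. Given a bounded, compactly supported $V\geq0$, put
 \[
  U(x)=p\left(V(\sqrt p\,x)-1\right).
 \]
 By scaling,
 \begin{equation}\label{eq:scaling}
  N(-\Delta+1-V)=N(-\Delta-U),\qquad
  I:=\int_{\R^2}\Bigl(1+\frac Up\Bigr)^pdx=\frac1p\int_{\R^2}V^p\,dx .
 \end{equation}
 Let $K\geq2$ and $\epsilon=K^{-3/2}$, and define
 \[
  t=\min\{U,K\},\qquad W=(U-K)_+,\qquad
  U_1=\max\left\{\frac{t+\epsilon}{1-\epsilon},\,-M\right\}.
 \]
 Since $U=-p$ outside a compact set, $U_1\in\U_M(\R^2)$. Furthermore,
 \[
  -\Delta-U\geq(1-\epsilon)(-\Delta-U_1)+(-\epsilon\Delta+\epsilon-W).
 \]
 By \eqref{eq:subadd}, \eqref{eq:bs} and Theorem \ref{thm:gap},
 \begin{equation}\label{eq:trunc}
  N(-\Delta-U)\leq(1-\delta)\kappa Z(U_1)+\frac{K^3}{4\pi}\int_{\R^2}W^2\,dx .
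 \end{equation}

 At the points where $U_1>-M$ we have $-M\leq t\leq K$ and
 \[
  U_1=t+\frac{\epsilon(t+1)}{1-\epsilon}\leq t+2\epsilon(K+1).
 \]
 As $t\leq U$, this gives
 \[
  Z(U_1)\leq e^{2\epsilon(K+1)}\rho_p\,I,\qquad
  \rho_p=\max_{-M\leq s\leq K}e^s\Bigl(1+\frac sp\Bigr)^{-p}.
 \]
 At the points where $W>0$ we use $p\geq6$ to get $(1+U/p)^p\geq(1+U/6)^6\geq(U/6)^6$. Consequently,
 \[
  \int_{\R^2}W^2\,dx\leq6^6K^{-4}I .
 \]
 Insert these two estimates into \eqref{eq:trunc}, and note that $\rho_p\to1$ as $p\to\infty$ for fixed $K$. In view of \eqref{eq:scaling},
 \[
  \limsup_{\gamma\to\infty}\,(\gamma+1)\Lambda_\gamma
  \leq(1-\delta)\kappa\,e^{2K^{-3/2}(K+1)}+\frac{6^6}{4\pi K}.
 \]
 The right side tends to $(1-\delta)\kappa$ as $K\to\infty$. This proves the first inequality in (ii), with $\eta=\delta/2$. The second follows from (i), since $k(\gamma)>\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
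 Condition \eqref{eq:dom} is the diamagnetic inequality \cite{ahs}, and the case $\sigma=0$ is Theorem \ref{thm:main}\,(ii). For $0<\sigma<\gamma$ we have, by \eqref{eq:weak},
 \begin{align*}
  \tr(H-V)_-^\sigma&=\sigma\int_0^\infty s^{\sigma-1}N(-\Delta+1+s-V)\,ds\\
  &\leq\frac{\Gamma(1+\sigma)\Gamma(\gamma-\sigma)}{\Gamma(\gamma)}\,
  \Lambda_\gamma\int_{\R^2}V^p\,dx .
 \end{align*}
 The constant on the right tends to $\Lambda_\gamma$ as $\sigma\to0$.

 Now let $B=1/\gamma$. Since $B/(2\pi(1+B)^p)=k(\gamma)/p>\Lambda_\gamma$, we can fix $s>0$ with
 \[
  c:=\frac{B}{2\pi(1+s+B)^p}>\Lambda_\gamma .
 \]
 We have $\tr(\widetilde H-V)_-^\sigma\geq s^\sigma N(H_{A_B}+1+s-V)$. By \eqref{eq:lower}, the optimal constant for $\widetilde H$ is therefore at least $s^\sigma c$, and this tends to $c$ as $\sigma\to0$.
\end{proof}

\appendix
\section{Appendix: The Matrix Riccati Equation}\label{app:riccati}

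For scalar potentials, eigenvalue bounds based on a phase function go back to Calogero \cite{calogero}. Operator-valued Calogero bounds were used in the plane in \cite{lrs}, and the matrix Riccati equation was applied to Lieb--Thirring inequalities by Benguria and Loss \cite{bl}. We will need the Morse index theorem \cite{morse,edwards} in the following form.

\begin{prop}\label{prop:morse}
 Let $Q$ be a smooth function on $[a,b]$ whose values are Hermitian $n\times n$ matrices. Let $\Psi$ be the matrix solution of
 \[
  -\Psi''=Q\Psi,\qquad\Psi(a)=0,\quad\Psi'(a)=1 .
 \]
 Then the number of negative eigenvalues of $-d^2/dx^2-Q$ on $(a,b)$, with Dirichlet boundary conditions, equals $\sum_{a<x<b}\dim\ker\Psi(x)$. In particular, this sum is finite.
\end{prop}

\begin{proof}[Proof of Lemma \ref{lem:matrix}]
 The function $Q\mapsto\tr f(Q)$ is convex, so mollifying $Q$ does not increase $\int\tr f(Q)\,dx$. A sufficiently fine mollification also keeps the form negative definite on the given subspace. We may thus assume that $Q$ is smooth.

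 Choose $(a,b)$ containing the supports of all functions in the subspace, and let $\Psi$ be as in Proposition \ref{prop:morse}. Let $x_1<\dots<x_r$ be the points of $(a,b)$ at which $\Psi$ is singular, and put $m_j=\dim\ker\Psi(x_j)$. Then $\nu\leq m_1+\dots+m_r$.

 The matrix $\Psi^*\Psi'-\Psi'^*\Psi$ is constant, and hence zero. Away from the points $x_j$, the matrix $Y=-\Psi'\Psi^{-1}$ is therefore Hermitian, and it satisfies
 \begin{equation}\label{eq:riccati}
  Y'=Y^2+Q .
 \end{equation}
 Let $\varphi$ be as in \eqref{eq:adm}, and define
 \[
  \Phi(\xi)=\int_{-\infty}^\xi\varphi(s)\,ds,\qquad\Theta(x)=\tr\Phi(Y(x))\geq0 .
 \]
 If $e_1,\dots,e_n$ are orthonormal eigenvectors of $Y(x)$ with eigenvalues $\xi_1,\dots,\xi_n$, then by \eqref{eq:riccati}, \eqref{eq:adm} and the convexity of $f$,
 \begin{equation}\label{eq:theta}
  \Theta'=\sum_i\varphi(\xi_i)\left(\xi_i^2+\langle e_i,Qe_i\rangle\right)
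  \leq\sum_if\left(\langle e_i,Qe_i\rangle\right)\leq\tr f(Q).
 \end{equation}
 As $x\downarrow a$ we have $(x-a)Y(x)\to-1$, and so $\Theta(x)\to0$.

 It remains to find the jump of $\Theta$ at $x_j$. We have
 \[
  (\Psi'\pm i\Psi)^*(\Psi'\pm i\Psi)=\Psi'^*\Psi'+\Psi^*\Psi>0 .
 \]
 Hence $C=(\Psi'+i\Psi)(\Psi'-i\Psi)^{-1}$ is unitary and continuous on $[a,b]$. From $C-1=2i\Psi(\Psi'-i\Psi)^{-1}$ we see that $1$ is an eigenvalue of $C(x_j)$ of multiplicity $m_j$. Wherever $Y$ is defined, $C=(Y-i)(Y+i)^{-1}$. Thus, as $x\to x_j$, exactly $m_j$ eigenvalues of $Y(x)$ tend to infinity in modulus. The others have finite limits, which are the same from both sides.

 By \eqref{eq:riccati}, $Y'\geq-\max\|Q\|$. So $Y$ is bounded below as $x\uparrow x_j$ and bounded above as $x\downarrow x_j$. The $m_j$ unbounded eigenvalues therefore tend to $+\infty$ from the left and to $-\infty$ from the right. Since $\Phi(+\infty)=1$ and $\Phi(-\infty)=0$,
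 \[
  \Theta(x_j+)-\Theta(x_j-)=-m_j .
 \]
 Integrating \eqref{eq:theta} between the jumps, we obtain for $x<b$ close to $b$
 \[
  0\leq\Theta(x)\leq\int_a^b\tr f(Q(s))\,ds-\sum_jm_j .
 \]
 As $f\geq0$, this proves the lemma.
\end{proof}

\section{Appendix: A Heat Trace Bound with Remainder}\label{app:heat}

We use the Golden--Thompson inequality for the Hilbert--Schmidt norm \cite[Chapter 8]{simon-trace}. If $S$ is self-adjoint and bounded above, and $T$ is self-adjoint and bounded, then
\begin{equation}\label{eq:gt}
 \|e^{S+T}\|_{\mathrm{HS}}\leq\|e^{T/2}e^Se^{T/2}\|_{\mathrm{HS}} .
\end{equation}

\begin{lem}\label{lem:heat}
 Let $v\in\U_M(\R)$ and $g=e^{v/2}$. Then
 \begin{multline*}
  \sum_j\left(e^{-E_j(v)}-e^{-M}\right)
  \leq\frac1{2\sqrt\pi}\int_\R\left(e^v-e^{-M}\right)dy\\
  -\frac1{4\pi}\iint_{\R\times\R}|g(y)-g(y')|^2e^{-(y-y')^2}\,dy\,dy' .
 \end{multline*}
\end{lem}

\begin{proof}
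 Let $J=(-L/2,L/2)$ contain the support of $v+M$, and let $\partial^2$ be the second derivative on $J$ with periodic boundary conditions. Denote the eigenvalues of $-\partial^2-v$ by $\mu_j$ and those of $-\partial^2+M$ by $\mu_j^0$, both in non-decreasing order. Then $\mu_j\leq\mu_j^0$ and $M\leq\mu_j^0$, so that
 \begin{equation}\label{eq:termwise}
  \sum_j\left(e^{-\mu_j}-e^{-M}\right)_+
  \leq\sum_j\left(e^{-\mu_j}-e^{-\mu_j^0}\right)
  =\tr e^{\partial^2+v}-e^{-M}\tr e^{\partial^2}.
 \end{equation}
 The operator $e^{\partial^2/2}$ has the kernel $P(y-y')$, where
 \[
  P(y)=\frac1{\sqrt{2\pi}}\sum_{n\in\mathbb Z}e^{-(y+nL)^2/2},\qquad
  \vartheta_L:=\int_JP^2\,dy=\frac1{2\sqrt\pi}\sum_{n\in\mathbb Z}e^{-n^2L^2/4}.
 \]
 In particular, $\tr e^{\partial^2}=L\vartheta_L$. By \eqref{eq:gt} with $S=\partial^2/2$ and $T=v/2$,
 \begin{align*}
  \tr e^{\partial^2+v}&\leq\iint_{J\times J}g(y)g(y')P(y-y')^2\,dy\,dy'\\
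  &=\vartheta_L\int_Je^v\,dy-\frac12\iint_{J\times J}|g(y)-g(y')|^2P(y-y')^2\,dy\,dy' .
 \end{align*}
 Since $P(y)^2\geq e^{-y^2}/(2\pi)$, the right side of \eqref{eq:termwise} is at most
 \[
  \vartheta_L\int_\R\left(e^v-e^{-M}\right)dy
  -\frac1{4\pi}\iint_{J\times J}|g(y)-g(y')|^2e^{-(y-y')^2}\,dy\,dy' .
 \]
 As $L\to\infty$, this converges to the right side of the claimed inequality. On the other hand, the min-max principle with compactly supported trial functions gives $\limsup_{L\to\infty}\mu_j\leq E_j(v)$. Fatou's lemma, applied to the left side of \eqref{eq:termwise}, completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rough}]
 Let
 \[
  \varphi(\xi)=c_M\left(e^{-\xi^2}-e^{-M}\right)_+ ,
 \]
 with $c_M$ chosen so that $\int\varphi=1$. Then $c_M$ decreases to $\pi^{-1/2}$ as $M\to\infty$. Suppose that $\varphi(\xi)>0$ and $s=\xi^2+u>0$. Then
 \[
  \varphi(\xi)(\xi^2+u)=c_M\,s\left(e^{u-s}-e^{-M}\right)
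  \leq c_M\,se^{-s}\left(e^u-e^{-M}\right)
  \leq\frac{c_M}e\left(e^u-e^{-M}\right)_+ .
 \]
 In all other cases the left side is non-positive. Hence $f(u)=c_Me^{-1}(e^u-e^{-M})_+$ is admissible, and it vanishes on $(-\infty,-M]$. Put
 \[
  \kappa_M=\frac{c_M}{2\sqrt\pi\,e},
 \]
 which decreases to $\kappa$. Lemmas \ref{lem:lift} and \ref{lem:heat} show that, with $g=e^{U/2}$ and $\omega=(0,1)$,
 \[
  N(-\Delta-U)\leq\kappa_M\left(Z(U)-\frac1{2\sqrt\pi}\int_\R
  \|g(\cdot+s\omega)-g\|_{L^2(\R^2)}^2\,e^{-s^2}\,ds\right).
 \]
 The Laplacian commutes with rotations, so this holds for every unit vector $\omega$. In polar coordinates $a=s\omega$, the mean over $\omega$ of the subtracted term is
 \[
  \frac1{2\pi^{3/2}}\int_{\R^2}\|g(\cdot+a)-g\|_{L^2(\R^2)}^2\,\frac{e^{-|a|^2}}{|a|}\,da=D(U).
  \qedhere
 \]
\end{proof}

\end{document}
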